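# Colored Point-set Embeddings with a Linear Number of Bends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every fixed $k$, a $k$-colored path with $n$ vertices has a planar drawing on any compatible $k$-colored point set with $O(n)$ bends in total. A linear bound was known only for $k\le 3$. Our bound is $k^{O(1)}n$, and $\Omega(kn)$ bends may be necessary. Moreover, the fraction of edges with more than $b$ bends decays faster than any power of $b$, at a rate independent of $n$. For every fixed $k\ge3$ we also determine the worst-case total number of bends for caterpillars and for trees of maximum degree $\Delta$: it is $\Theta(\Delta n)$ and $\Theta(\Delta n\log_\Delta n)$, respectively.

## 1 Introduction

Pach and Wenger [14] determined how many bends are needed to draw a planar graph whose $n$ vertices have prescribed positions. A linear number of bends per edge always suffices, and even a path may need $\Omega(n^2)$ bends in total. A related quadratic bound for meanders was recently obtained by Daly and Taha [6].

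The $k$-colored point-set embeddability problem asks whether this cost disappears when positions are prescribed only up to color. Each vertex and each point has one of $k$ colors, and a vertex may be placed on any point of its own color. The central question is when the number of bends per edge can be bounded in terms of $k$ alone.

With one color, two bends per edge suffice for all planar graphs [12]. With two colors, a constant suffices for outerplanar graphs [7], whereas some planar graphs need $\Omega(n^2)$ bends in total [2]. For general $k$, bounds of $O(k)$ bends per edge are known when the point set is specially arranged or contains extra points [9, 13]. Di Giacomo, Gasieniec, Liotta and Navarra [8] studied acyclic graphs on arbitrary point sets. They showed that three stars with three colors may need $\Omega(n^{1/3})$ bends on each of $\Omega(n^{2/3})$ edges. They also showed that five bends per edge suffice for $3$-colored paths and for a special family of $4$-colored paths, and they asked about general $4$-colored paths. To our knowledge, even a constant bound on the *average* number of bends per edge of a path was not known for any $k\ge4$.

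We prove such a bound for every $k$. Our results are the following.

- In Section 5 we prove that every $k$-colored path can be drawn on every compatible point set with $k^{O(1)}n$ bends in total. More strongly, there is one drawing in which, for every integer $j\ge1$, at most $n/(kj)^{j^2}$ edges have more than $(kj)^{O(j)}$ bends. Hence every moment of the number of bends per edge is bounded independently of $n$.

- In the same section we prove that $k^{O(1)}cn$ bends suffice for every $k$-colored graph of planar cutwidth $c$. For fixed $k$ and maximum degree $\Delta$, this gives $O(\Delta n)$ bends for caterpillars and $O(\Delta n\log_\Delta n)$ bends for trees.

- In Section 3 we prove that the bounds for paths, caterpillars and trees are tight already with three colors. For these classes, any fixed number of colors is therefore asymptotically no more expensive than three. We also show that paths may need $\Omega(kn)$ bends.

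We do not prove a constant bound on the *maximum* number of bends on an edge, so the question of [8] remains open in that form.

The upper bounds rest on a rearrangement theorem, proved in Section 4. We write vertices as positive unit vectors and points as negative ones. We reorder this sequence so that all but an $\varepsilon$-fraction of its terms cancel in adjacent pairs, while every prefix of the new order consists of only $(k\log(1/\varepsilon))^{O(1)}$ intervals of the old order. Geometrically, the sequence is folded into that many layers. The number of layers is much smaller than $1/\varepsilon$, so the construction can be repeated on the remaining terms at a geometrically decreasing cost.

Three known ideas are used along the way. They are repeated necklace bisection [1, 10], which is also used in VLSI layout [3]; the conversion of book embeddings into polyline drawings [7, 12]; and the random sampling method of Clarkson and Shor [5] (see [4] for its use on touching curves). Two routine proofs are in the appendix.

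## 2 Preliminaries

Graphs are simple, $k\ge2$, and $\log$ has base $2$. A graph or a point set is *$k$-colored* if each vertex or point has a color in $\{1,\dots,k\}$. Adjacent vertices may have the same color. A point set $S$ is *compatible* with a graph $G$ if every color occurs equally often in both. A *point-set embedding* of $G$ on $S$ is a planar polyline drawing of $G$ that places each vertex on a distinct point of $S$ of the same color. Its *curve complexity* is the largest number of bends on an edge.

After a rotation, the points of $S$ have distinct $x$-coordinates. We write $seq(S)$ for the sequence of their colors from left to right. Consider any planar polyline drawing of $G$, not necessarily on $S$. A *guide* for it is a simple polygonal arc that visits all vertices, in an order whose color sequence is $seq(S)$, and otherwise meets the drawing only in finitely many crossings. The next lemma is a form of the construction in [7, 12].

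**Lemma 1.** *If a drawing of $G$ has a guide that crosses each edge $e$ exactly $h_e$ times, then $G$ has a point-set embedding on $S$ in which each edge $e$ has at most $4h_e+5$ bends.*

The *planar cutwidth* of $G$ is the least $c$ such that $G$ has a planar polyline drawing, with vertices and bends at distinct $x$-coordinates, that meets every vertical line in at most $c$ points. The maximum degree of $G$ is then at most $2c$. A path has planar cutwidth $1$.

**Lemma 2.** *An $n$-vertex tree of maximum degree at most $\Delta$, where $\Delta\ge2$, has planar cutwidth at most $\Delta+(\Delta-1)\log_\Delta n$. If it is a caterpillar, its planar cutwidth is at most $\Delta$.*

We need the continuous necklace bisection theorem of Hobby and Rice.

**Theorem 1 ([10]; see also [1]).** *Given $m$ integrable real functions on an interval, one can cut the interval at no more than $m$ points and divide the pieces into two sets so that each function has the same integral on both sets.*

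We also use Hoeffding's inequality [11]: a sum of $R$ independent random variables with values in $[-a,a]$ differs from its mean by more than $t$ with probability at most $2\exp(-t^2/(2Ra^2))$.

## 3 Point-set Embeddings on a Circle

In this section we prove the lower bounds. The set $S$ lies on a circle and is divided into *groups* of two or three consecutive points. A *connector* for a group is a tree drawn in the plane whose leaves are the points of the group and which contains no other point of $S$. A *hit* is a point where a connector meets the interior of an edge.

**Lemma 3.** *For every point-set embedding on $S$ with $B$ bends in total, the groups have pairwise disjoint connectors with at most $4B$ hits altogether.*

*Proof.* Take a slightly larger concentric circle. Join each point of $S$ to it by a short, nearly radial segment that otherwise avoids the drawing. Join the segments of each group along the larger circle. Edges without bends do not reach this circle. An edge with $b\ge1$ bends has at most $2b$ segments, and each meets the circle at most twice. ∎

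**Theorem 2.** *For $k\ge3$ and $n\ge k^2$, some $k$-colored path with at most $n$ vertices needs $\Omega(kn)$ bends on some compatible point set.*

*Proof.* For $k\le12$, concatenate three monochromatic paths of different colors with $\lfloor n/3\rfloor$ vertices each. Let every group have one point of each of these colors. Three connectors without hits, together with the three subpaths, would give a $K_{3,3}$ minor in a plane graph. So there are at least $\lfloor n/3\rfloor-2$ hits, and Lemma 3 gives the bound.

For $k\ge13$, put $t=\lfloor n/(k(k-1))\rfloor$. Concatenate paths $P_1,\dots,P_k$, where $P_i$ has $(k-1)t$ vertices of color $i$. For each pair $i<j$, create $t$ groups of two points colored $i$ and $j$. Among their $t$ connectors choose one with the fewest hits, say $x_{ij}$.

Sample each subpath independently with probability $p=12/(k-1)$. Keep the pair $i,j$ if $P_i$ and $P_j$ are sampled and its chosen connector meets no other sampled subpath. That connector then contains an arc from $P_i$ to $P_j$ whose interior avoids all sampled subpaths. Hence the kept pairs form a simple planar graph on the sampled subpaths. Taking expectations gives
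$$\binom k2p^2-p^3\sum x_{ij}\le3kp .$$
The first term is $6kp$, so $\sum x_{ij}\ge k(k-1)^2/48$. Therefore $4B\ge t\sum x_{ij}\ge(k-1)n/96$. ∎

For trees we apply the sampling argument at every height.

**Lemma 4.** *Let $a\ge2$, and let $G$ have three color classes of equal size. Suppose that each class consists of $t$ disjoint complete $a$-ary subtrees of height $H$ and at most $t$ further vertices. Put $N=ta^H$, and let $H'$ be the number of integers $h\le H$ with $a^h\ge24$. Then $G$ needs $\Omega(aNH')$ bends on some compatible point set.*

*Proof.* Let every group have one point of each color, and take the connectors of Lemma 3. Let $m_i$ be the number of hits on edges of the $a$-ary trees whose lower end has height $i$. Such an edge has fewer than $2a^i$ vertices below it.

Fix $h\le H$ with $a^h\ge24$. Call the $3N/a^h$ complete subtrees rooted at height $h$ *hubs*. Each color has at least $N$ vertices in hubs and at most $2N/a^h$ outside them. So at least $N-4N/a^h\ge N/2$ connectors have all three vertices in hubs, and these three hubs are distinct. Sample these connectors independently with probability $p=24/a^h$.

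A sampled connector is *spoiled* if it hits a hub edge that has a vertex of another sampled connector below it. The expected number of spoiled connectors is at most $\sum_{i<h}2a^ip^2m_i$.

The *core* of a hub consists of its root and of all its edges that have at least two vertices of sampled connectors below them. Extend each of the $u$ unspoiled sampled connectors by the three tree paths from its vertices up to the cores. The extended connectors are disjoint outside the cores and meet the cores only at the tops of these paths. Contraction gives a simple planar bipartite graph with $u+3N/a^h$ vertices and $3u$ edges. Thus $3u\le2(u+3N/a^h)$, that is, $u\le6N/a^h$.

The expected number of sampled connectors is at least $12N/a^h$. So the expected number of spoiled ones is at least $6N/a^h$, and
$$\sum_{i<h}m_ia^{i-h}\ge N/192 .$$
Summing over the $H'$ values of $h$ and using $\sum_{h>i}a^{i-h}\le2/a$, we obtain $4B\ge\sum m_i\ge aNH'/384$. ∎

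**Theorem 3.** *Let $n$ be sufficiently large and $3\le\Delta\le n$. Among $3$-colored graphs with at most $n$ vertices and maximum degree at most $\Delta$, some caterpillar needs $\Omega(\Delta n)$ bends, and some tree needs $\Omega(\Delta n\log_\Delta n)$ bends, on a suitable compatible point set.*

*Proof.* For trees, apply Lemma 4 with
$$a=\min\{\Delta-1,\lfloor n/6\rfloor\},\qquad H=\lfloor\log_a(n/6)\rfloor,\qquad t=\lfloor n/(6a^H)\rfloor .$$
Attach the $3t$ roots to distinct vertices of a path formed by $3t$ further vertices. Then $N\ge n/12$ and $H'=\Omega(\log_\Delta n)$.

For caterpillars with $\Delta\ge26$, take $a=\min\{\Delta-2,\lfloor n/6\rfloor\}$, $H=1$ and $t=\lfloor n/(6a)\rfloor$, and join the roots in a path. For $\Delta<26$, use Theorem 2. ∎

The case $t=H=1$ of Lemma 4 is the forest of three stars studied in [8]. It needs $\Omega(n^2)$ bends in total.

## 4 Rearrangements of Colored Sequences

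Let $\mathbf e_1,\dots,\mathbf e_k$ be the standard basis of $\mathbb R^k$, and let $\|\cdot\|$ be the $\ell_1$-norm. A *word* is a finite sequence of *letters* from $\{\pm\mathbf e_1,\dots,\pm\mathbf e_k\}$. It is *balanced* if its sum is zero. Our goal is to reorder a balanced word so that most letters are next to an opposite letter. We first solve a continuous version of this problem.

Let $f$ be a step function on an interval whose values are letters. A *set* will be a finite union of half-open subintervals. We write $|X|$ for the length of $X$ and $f(X)$ for $\int_Xf$, and similarly for other functions. A *segment* of $X$ is its intersection with an interval, possibly empty.

A *sweep* of $X$ is a sequence of disjoint subsets $X_1,\dots,X_r$ of $X$, called *parts*. Let $Y$ be their union. The *width* of the sweep is the least $w$ such that every prefix $X_1\cup\dots\cup X_i$ is a union of at most $w$ segments of $Y$. Its *cost* is
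$$|X\setminus Y|+\sum_i\|f(X_i)\| ,$$
and its *excess* is its cost minus $\|f(X)\|$.

A sweep is *refined* by replacing each part with a sweep of that part. Excesses add under refinement. If the original sweep has width $w$ and the inserted sweeps have width at most $w'$, the result has width at most $2w+w'$. Indeed, each new prefix is cut out by $J_1\cup(J_2\cap J)$. Here $J_1,J_2$ are unions of at most $w$ intervals that cut out consecutive old prefixes, and $J$ is a union of at most $w'$ intervals. Applying this from the innermost round outwards, we see that $r$ nested rounds of sweeps of width at most $w$ give width at most $2rw$.

We measure progress with a determinant. A *frame* on $X$ is a step function $\varphi\colon X\to[-1,1]^k$. Its *size* is the least number of segments that partition $X$ and on each of which $\varphi$ is constant. Its *strength* is
$$\Bigl|\det\int_Xf\varphi^{\mathsf T}\Bigr|\Big/|X|^k .$$
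By Hadamard's inequality, the strength is at most $1$. Put $D=k^2+k+1$ and $q=2D+3$. The first lemma reduces the size of a frame to $q$.

**Lemma 5.** *If $X$ has a frame of strength $s$ and size at most $Q$, where $Q\ge2$, then $X$ has a sweep of excess $0$ and width $O(q\log Q)$ in which every part has a frame of strength $s$ and size at most $q$.*

*Proof.* Apply Theorem 1 to the following $D+1$ functions, set to zero outside $X$: the constant $1$, the coordinates of $f$, the entries of $f\varphi^{\mathsf T}$, and a nonnegative function with integral $1$ on each segment of the frame.

The two halves form a sweep of excess $0$ and width at most $q$. On each half, $\varphi$ has strength $s$. Each half contains at most $Q/2$ whole segments of the frame and meets at most $D+1$ others. After $\lceil\log Q\rceil$ rounds of this bisection, all sizes are at most $1+2(D+1)=q$. ∎

The next lemma is the main step. It uses a frame to divide $X$ into parts that carry frames twice as strong.

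**Lemma 6.** *Let $0<\delta\le1/2$, and let $X$ have a frame of strength $s>0$ and size at most $q$. Then $X$ has a sweep of excess at most $\delta|X|$ and width $(k\log(1/\delta))^{O(1)}$ in which every part either has length at most $1$, or has a frame of strength at least $2s$ and size at most $q$.*

*Proof.* Let the frame $\varphi$ take the value $\varphi_j$ on the segment $X^j$, for $j=1,\dots,q$. Put $U=\int_Xf\varphi^{\mathsf T}$ and $g=U^{-1}f$. Then
$$\sum_jg(X^j)\varphi_j^{\mathsf T}=I.\tag{1}$$
We use the parameters
$$A=8(k+4),\quad \eta=\frac1{72q^2k^3A},\quad T=\Bigl\lceil\frac1{\eta\delta}\Bigr\rceil,\quad R=\Bigl\lceil\frac{2A^2}{\eta^2}\ln(2DT)\Bigr\rceil,\quad m_0=RT^2 .$$
Both $R$ and $\log T$ are $(k\log(1/\delta))^{O(1)}$.

Call a positive integer $m$ *rich* if there are a coordinate $i$ and disjoint segments $J_1,\dots,J_m$ of $X$ with $\sum_l|g_i(J_l)|\ge4$. Every integer larger than a rich one is rich. Given such segments, define a frame $\varphi'$ by replacing the $i$-th coordinate of $\varphi$ with the sign of $g_i(J_l)$ on each $J_l$, and with $0$ elsewhere. The matrix $V=\int_Xg\varphi'^{\mathsf T}$ agrees with $I$ outside column $i$, and $\det V=V_{ii}\ge4$. So $\varphi'$ has strength at least $4s$ and size at most $q+2m$.

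If $m_0$ is rich, Lemma 5 applied to $\varphi'$ finishes the proof. Otherwise we choose an integer $m\ge m_0$ that is not rich, and a frame $\varphi'$, according to two cases.

- **Case 1: some integer is rich.** Let $m+1$ be the least one, and define $\varphi'$ and $V$ from it. All entries of $V$ have absolute value at most $8$, because $m+1$ segments can be split into two families of at most $m$.
- **Case 2: no integer is rich.** Put $\varphi'=\varphi$ and take $m\ge\max\{m_0,\,2qRT|X|\}$.

The first four steps below apply to both cases.

**Step 1: Blocks.** Scan $X^j$ from left to right. Cut it whenever the integral of $g$ since the previous cut reaches $\ell_\infty$-norm $4/m$. Since $m$ is not rich, each coordinate causes at most $m-1$ cuts. Every segment $B$ of a resulting piece satisfies $\|g(B)\|_\infty\le8/m$.

With at most $m-1$ further cuts, all pieces have length at most $|X|/m$. With at most $2m+2$ more, $\varphi'$ is constant on each piece. This gives at most $(k+3)m$ *blocks*. Add empty blocks so that every $X^j$ has exactly $M$ blocks, where $M\le(k+4)m$ is a multiple of $m_0$.

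For a set $B\subseteq X$ define
$$z(B)=\Bigl(\frac{|B|}{|X|},\ g(B),\ \int_Bg\varphi'^{\mathsf T}\Bigr)\in\mathbb R^D .$$
This function is additive. Every block has $\|z(B)\|_\infty\le8/m\le A/M$, and hence $\|z(X^j)\|_\infty\le A$.

**Step 2: Slots.** Divide the blocks of $X^j$ into $R$ *rows* of $H=M/R$ consecutive blocks. Shift each row cyclically by an independent uniform offset. For $\tau=1,\dots,H$, the $\tau$-th *slot* of $X^j$ is the union of the $\tau$-th blocks of the shifted rows. A slot $Z$ has length at most $A|X|/H$. Call it *good* if
$$\|Hz(Z)-z(X^j)\|_\infty\le\eta.\tag{2}$$

Each coordinate of $Hz(Z)$ is a sum of $R$ independent variables in $[-A/R,A/R]$, and the mean of $Hz(Z)$ is $z(X^j)$. So a slot fails to be good with probability at most $2D\exp(-\eta^2R/(2A^2))\le1/T$. Fix offsets for which at most $H/T$ slots fail. Discard exactly $H/T$ slots, including all that fail.

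Each $X^j$ retains $H'=H-H/T$ good slots, which we renumber in order. Since $T^2$ divides $H$, the number $H'$ is a multiple of $T$. The union $Y$ of all retained slots satisfies
$$|X\setminus Y|\le qA|X|/T.\tag{3}$$

**Step 3: Synchronization.** We now traverse the $q$ sequences of slots simultaneously, adjusting their speeds so that their deviations cancel. For an integer $t\in[0,H']$, let $\gamma_j(t)$ be the integral of $g$ over the first $t$ retained slots of $X^j$. Interpolate linearly between integers. Put
$$E_j(t)=H\gamma_j(t)-t\,g(X^j),$$
and extend $E_j$ continuously by constants outside $[0,H']$. By (2), $E_j$ is $\eta$-Lipschitz in the $\ell_\infty$-norm. Also $E_j(0)=0$.

For $t\in[0,H']$, consider the equation in $y\in\mathbb R^k$
$$y=\frac t{H'}\sum_jE_j(H')-\sum_jE_j(t+\varphi_j^{\mathsf T}y).\tag{4}$$
The right side is a contraction in $y$ with constant $qk\eta\le1/2$, so there is a unique solution $y(t)$. We have $y(0)=y(H')=0$. The right side is $2q\eta$-Lipschitz in $t$, so $y(t)$ is $4q\eta$-Lipschitz.

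It follows that all difference quotients of $t_j(t)=t+\varphi_j^{\mathsf T}y(t)$ lie between $1-4qk\eta$ and $1+4qk\eta$. In particular, $t_j$ is an increasing bijection of $[0,H']$. By (1) and (4),
$$H\sum_j\gamma_j(t_j(t))=\sum_jE_j(t_j(t))+t\,g(X)+y(t)=\frac{tH}{H'}\,g(Y).\tag{5}$$

**Step 4: Columns.** For $l=1,\dots,H'/T$, let the *column* $C_l$ consist, for each $j$, of the retained slots of $X^j$ whose numbers $\tau$ satisfy
$$\lfloor t_j((l-1)T)\rfloor<\tau\le\lfloor t_j(lT)\rfloor .$$
The columns form a sweep of $X$ with union $Y$. In each row, a prefix of this sweep consists of the retained blocks of one cyclic interval. So the width is at most $2qR$.

Multiply (5) by $U$ and subtract its values at $(l-1)T$ and $lT$. This shows that $f(C_l)$ differs from $(T/H')f(Y)$ by a combination, with coefficients in $[-1,1]$, of the $f$-integrals of at most $2q$ slots. The difference has norm at most $2qA|X|/H$. By (3), the cost of the sweep is at most
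$$|X\setminus Y|+\|f(Y)\|+\frac{2qA|X|}T\le\|f(X)\|+\frac{4qA|X|}T\le\|f(X)\|+\delta|X| .$$

The number $n_j$ of slots that a column takes from $X^j$ satisfies $|n_j-T|\le4qk\eta T+1\le5qk\eta T$. In particular, a column has at most $2qRT$ blocks. In Case 2 its length is therefore at most $1$, and we are done.

**Step 5: Strength in Case 1.** By (2) and the bound on $n_j$, every column $C$ satisfies
$$\Bigl\|\frac HTz(C)-z(X)\Bigr\|_\infty\le q(5qk\eta A+2\eta)\le\frac1{12k^2}.$$
Thus $(H/T)\int_Cg\varphi'^{\mathsf T}=V+W$, where the entries of $W$ have absolute value at most $1/(12k^2)$.

In each row of $V^{-1}$, the absolute values sum to at most $1+8/4=3$. Hence the eigenvalues of $V^{-1}W$ have modulus at most $1/(4k)$, and
$$|\det(V+W)|\ge4\Bigl(1-\frac1{4k}\Bigr)^k\ge3 .$$
The first coordinate of $z$ gives $|C|^k\le\frac32(T|X|/H)^k$. So $\varphi'$ has strength at least $2s$ on $C$, and its size there is at most $2qRT$. Refining every column by Lemma 5 completes the proof. ∎

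We now return to words. An *arrangement* of a word is an ordering of its letters, divided into consecutive *items*. Each item is either a *pair* of opposite letters or a *single* letter. The *width* of an arrangement is the least $w$ such that every prefix of the ordering consists of at most $w$ runs of consecutive letters of the word.

**Theorem 4.** *For $0<\varepsilon\le1/2$, every balanced word of length $N$ has an arrangement of width $(k\log(1/\varepsilon))^{O(1)}$ with at most $\varepsilon N$ singles.*

*Proof.* Assume $N>0$ and put $\beta=\varepsilon/8$. Let $f$ equal the $t$-th letter on $[t-1,t)$. Append $k$ intervals of length $\beta N/k$, with $f=\mathbf e_i$ on the $i$-th. The frame that equals $f$ on the appended intervals and $0$ elsewhere has size $k+1\le q$ and strength at least $(\beta/(2k))^k$.

Put $p=\lfloor k\log(2k/\beta)\rfloor+1$ and $\delta=\beta/p$. For $p$ rounds, apply Lemma 6 to every part of length greater than $1$. No such part remains, since it would have a frame of strength greater than $1$. The resulting sweep has width $w=(k\log(1/\varepsilon))^{O(1)}$ and cost at most $\beta N+2p\delta N=3\beta N$. Remove the appended intervals. We obtain a sweep $X_1,\dots,X_r$ of $[0,N)$ with width at most $w$, cost at most $4\beta N=\varepsilon N/2$, and parts of length at most $1$.

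Attach each maximal interval omitted by the sweep to a part adjacent to it. Every prefix of the enlarged parts is a union of at most $w$ intervals. Traverse the enlarged parts in order, each from left to right, and list a letter when the midpoint of its unit interval is reached. At any moment, the traversed set $P$ is a union of at most $2w$ intervals. So every prefix of the list has at most $2w$ runs, and its sum is within $4w$ of $f(P)$.

While the enlargement of $X_i$ is being traversed, put $F=f(P\setminus X_i)$. Then $\|F-f(P)\|\le1$. The vector $F$ starts at $0$, and its total variation is at most the cost of the sweep. Thus the sum of the listed letters stays within $h=4w+1$ of a vector $F$ of total variation at most $\varepsilon N/2$.

Scan the list, keeping for each color a pool of at most $h$ equal letters. If the next letter has an opposite in the pool of its color, match the two and remove the opposite from the pool. Otherwise add the letter to the pool, or *reject* it if the pool is full.

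Let $\rho_i$ be the signed number of rejected letters of color $i$. Just after a letter $+\mathbf e_i$ is rejected, the $i$-th coordinate of the partial sum is $\rho_i+h$, so $\rho_i\le F_i$. Symmetrically, $\rho_i\ge F_i$ just after a letter $-\mathbf e_i$ is rejected. Every rejection therefore decreases $|\rho_i-F_i|$ by $1$. This quantity starts at $0$ and increases only when $F_i$ changes. So there are at most $\varepsilon N/2$ rejections over all colors. Since the word is balanced, the final pool of color $i$ has $|\rho_i|$ letters. Hence at most $\varepsilon N$ letters are unmatched, and these become the singles.

Finally, delay the first letter of each matched pair until just before the second. Each new prefix is an old prefix with at most $kh$ letters removed. So the width is at most $2w+kh$. ∎

To control individual edges, we must also keep consecutive letters of the word close together in the arrangement. A *gap* consists of two consecutive letters of the word. Its *span* is the portion of the arrangement from one of these letters to the other, both included.

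**Lemma 7.** *For $0<\varepsilon\le1/2$ there is a number $v(\varepsilon)=(k\log(1/\varepsilon))^{O(1)}$ such that every balanced word of length $N$ has an arrangement with the following properties: (a) there are at most $\varepsilon N$ singles; (b) each letter lies in at most $v(\varepsilon)$ spans; (c) each span contains at most $v(\varepsilon)$ singles and at most $v(\varepsilon)/\varepsilon$ letters.*

*Proof.* Apply Theorem 4 with $\varepsilon'=\varepsilon/11$, and let the integer $w$ be its bound on the width. Scan the items in order, and output those letters of each item that have not been output already. Two such letters form a pair, and one alone forms an *ordinary* single.

After an item, perform a *flush* if, since the previous flush or the start, either $4w$ ordinary singles have been output or $\lceil w/\varepsilon'\rceil$ items have been scanned. A flush outputs, as singles, all remaining letters that are adjacent in the word to a letter output before that flush.

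At every moment the output contains the scanned prefix, and each of its runs contains a scanned letter. So the output has at most $w$ runs. Consequently a flush outputs at most $2w$ letters, and each letter lies in at most $2w+2$ spans.

Let $\Phi$ be the number of flushes. An ordinary single is either an original single or the partner of a flushed letter, so there are at most $\varepsilon'N+2w\Phi$ of them. Therefore
$$\Phi\le\frac{\varepsilon'N+2w\Phi}{4w}+\frac{\varepsilon'N}w ,$$
which gives $\Phi\le5\varepsilon'N/(2w)$. The total number of singles is at most $\varepsilon'N+4w\Phi\le\varepsilon N$.

A span ends no later than the first flush that starts after its first letter. It therefore meets at most two flushes and one scanning period. So it has at most $8w$ singles and at most $4w+2\lceil w/\varepsilon'\rceil$ letters. The choice $v(\varepsilon)=25w$ satisfies all three properties. ∎

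## 5 Point-set Embeddings of Paths, Caterpillars and Trees

We now turn arrangements into drawings. Place the letters of a balanced word in order along a simple polygonal arc $\ell$ that starts at the first letter and ends at the last. We identify each gap with the closed subarc between its two letters.

A *wiring* is a family of pairwise disjoint simple polygonal arcs, called *wires*, that match every letter to an opposite letter. Apart from its ends, a wire meets $\ell$ in finitely many crossings, none of which is a letter. After a piecewise linear homeomorphism of the plane, we may assume that $\ell$ is horizontal and that the wires meet a thin rectangle around $\ell$ only in vertical segments, one for each point where they meet $\ell$.

**Lemma 8.** *Let $\varepsilon_1,\varepsilon_2,\ldots\in(0,1/2]$, and put $\alpha_j=\prod_{i\le j}(v(\varepsilon_i)+2)$. Every balanced word of length $N$ has a wiring whose wires are assigned levels $1,2,\dots$ so that: (a) there are at most $\varepsilon_1\cdots\varepsilon_{j-1}N$ wires of level $j$; (b) each wire of level $j$ meets $\ell$ in at most $\alpha_j$ points; (c) each gap contains at most $\alpha_j/\varepsilon_j$ points of wires of level $j$.*

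*Proof.* We use induction on $N$, the empty word being trivial. Take the arrangement of Lemma 7 for $\varepsilon_1$, and write $v=v(\varepsilon_1)$. Its singles, in their new order, form a balanced word of length at most $\varepsilon_1N$. Wire this word by induction along a horizontal segment $\ell'$, using $\varepsilon_2,\varepsilon_3,\dots$, and increase all levels by one.

Erase $\ell'$, and place all $N$ letters in the thin rectangle around it (in any rectangle, if there are no singles). Their left-to-right order is the order of the arrangement. The singles keep their $x$-coordinates, and each pair is placed in a vertical strip of the rectangle that meets no wire. The bottom-to-top order of the letters is their order in the word. Join consecutive letters of the word by straight segments. The resulting arc $\ell$ is $y$-monotone, hence simple. By Lemma 7(b), a vertical line meets at most $v$ of its gaps.

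Lengthen or shorten the old wires vertically so that they end at the new positions of the singles. Each point where an old wire met $\ell'$ now gives at most $v$ points on $\ell$, at most one in each gap. By Lemma 7(c), the vertical projection of a gap of $\ell$ meets at most $v+1$ gaps of $\ell'$. This proves (a)–(c) for $j\ge2$.

Join the letters of each pair by a straight wire of level $1$. If they form a gap, displace the interior of the wire slightly from that gap. Each new wire stays in its own strip and meets $\ell$ in at most $v+2$ points. The number of points of new wires on a gap is at most the number of letters in its span, which is at most $v/\varepsilon_1$. ∎

We apply the lemma with $\varepsilon_j=(kj)^{-Kj}$, where $K$ is an absolute constant chosen as follows. Let $C_0$ be an absolute constant with $v(\varepsilon)+2\le(k\log(1/\varepsilon))^{C_0}$. Since $k\log(1/\varepsilon_j)\le K(kj)^2\le(kj)^{2+\log K}$, we have
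$$\alpha_j\le(kj)^{C_1j},\qquad\text{where }C_1=C_0(2+\log K).\tag{6}$$
Fix $K$ so large that $K/4\ge8C_1+4$. By convexity, $\sum_{i\le j}i\log(ki)\ge(j^2/4)\log(kj)$. Also $\alpha_{j+1}\le(kj)^{4C_1j}$ by (6). Hence
$$\varepsilon_1\cdots\varepsilon_j\,\alpha_{j+1}^2\le(kj)^{-4j^2}\qquad(j\ge1).\tag{7}$$

**Theorem 5.** *Every $k$-colored graph with $n$ vertices and planar cutwidth $c$ has a point-set embedding with $k^{O(1)}cn$ bends in total on any compatible point set.*

*Proof.* Fix a drawing of $G$ that attains its planar cutwidth. Form a balanced word of length $2n$ as follows. First write $+\mathbf e_i$ for each vertex of color $i$, from left to right. Then write $-\mathbf e_i$ for each term $i$ of $seq(S)$. Take the wiring of Lemma 8, with $\ell$ horizontal.

Let $\sigma$ be the portion of $\ell$ spanned by the last $n$ letters, and erase the rest of $\ell$. Compress the drawing of $G$ into the thin rectangle, to the left of $\sigma$. By a monotone piecewise linear change of $x$-coordinates, we can put every vertex at the $x$-coordinate of its letter and keep the bends of the drawing off the wires. Adjust the ends of the wires vertically so that they reach the vertices. Each wire now joins a letter on $\sigma$ to a vertex of the same color. A wire of level $j$ meets $\sigma$ in at most $\alpha_j$ points and the drawing in at most $c\alpha_j$ points.

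Keep $G$ fixed and deform $\sigma$ within disjoint thin neighborhoods of the wires. For each wire, slide its letter along the wire to its vertex $u$, pushing ahead every piece of $\sigma$ that crosses the wire. For a wire of level $j$, this produces at most $\alpha_j$ nested detours along the wire. The innermost one reaches $u$, and the others go around $u$. Each detour crosses the drawing at most twice for each crossing of the wire, and crosses each edge incident to $u$ at most once more.

The arc $\sigma$ stays simple and the order of its letters does not change, so it becomes a guide. Let $m_j(e)$ be the number of points of wires of level $j$ on the edge $e$, including its ends. The guide crosses $e$ at most
$$h_e\le\sum_j2\alpha_j\,m_j(e)\tag{8}$$
times.

A wire of level $j$ contributes at most $c\alpha_j+2c\le3c\alpha_j$ to $\sum_em_j(e)$. By Lemma 8(a), (6) and (7),
$$\sum_eh_e\le12cn\Bigl(\alpha_1^2+\sum_{j\ge1}(kj)^{-4j^2}\Bigr)=k^{O(1)}cn .$$
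Since $G$ has at most $3n$ edges, Lemma 1 completes the proof. ∎

For paths, the same construction also controls how the bends are distributed among the edges.

**Theorem 6.** *There is an absolute constant $C$ with the following property. Every $k$-colored path with $n$ vertices has a point-set embedding on any compatible point set that has at most $k^Cn$ bends in total and in which, for every integer $j\ge1$, at most $n/(kj)^{j^2}$ edges have more than $(kj)^{Cj}$ bends.*

*Proof.* Use the construction of Theorem 5, with the path drawn along $\ell$ itself. The bound on the total follows as before. The edges are now gaps, so $m_i(e)\le\alpha_i/\varepsilon_i$ by Lemma 8(c).

A wire of level $i$ meets at most $2\alpha_i$ edges. By (7), the number of edges met by wires of level greater than $j$ is at most
$$4n\sum_{i\ge j}\varepsilon_1\cdots\varepsilon_i\,\alpha_{i+1}\le8n(kj)^{-4j^2}\le n(kj)^{-j^2}.$$
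For every other edge, (6) and (8) give
$$h_e\le\sum_{i\le j}2\alpha_i^2/\varepsilon_i\le2j(kj)^{(2C_1+K)j}.$$
The statement follows from Lemma 1. ∎

**Corollary 1.** *In the embedding of Theorem 6, the numbers $b_e$ of bends on the edges satisfy $\sum_eb_e^{\,p}=O(n)$ for every fixed $k$ and every fixed $p\ge1$.*

*Proof.* Group the edges according to the least $j$ with $b_e\le(kj)^{Cj}$. This gives
$$\frac1n\sum_eb_e^{\,p}\le k^{Cp}+\sum_{j\ge1}(kj)^{-j^2}\bigl(k(j+1)\bigr)^{Cp(j+1)},$$
and the series converges. ∎

Combining Theorem 5 and Lemma 2 with Theorems 2 and 3, we obtain tight bounds for the three classes of acyclic graphs.

**Corollary 2.** *Fix $k\ge3$ and let $3\le\Delta\le n$. Consider $k$-colored graphs with at most $n$ vertices and maximum degree at most $\Delta$, on arbitrary compatible point sets. The total number of bends needed in the worst case is $\Theta(n)$ for paths, $\Theta(\Delta n)$ for caterpillars, and $\Theta(\Delta n\log_\Delta n)$ for trees.*

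## 6 Open Problems

The following questions remain. (i) Can the exceptional edges of Theorem 6 be avoided, so that $k$-colored paths have constant curve complexity? This is open already for $k=4$ [8]. Theorem 6 shows that a negative answer cannot come from counting bends, or from any fixed moment of their distribution. (ii) What is the correct dependence on $k$ for paths, between $\Omega(kn)$ and $k^{O(1)}n$? We have not tried to optimize the exponent. (iii) Which classes of planar graphs, besides those of bounded planar cutwidth, need only a linear number of bends for every fixed $k$?

## Appendix

### A Omitted proofs from Section 2

*Proof of Lemma 1.* Close the guide into a Jordan curve by returning along a nearby parallel copy. This curve crosses $e$ at most $2h_e+2$ times. It cuts the edges into arcs that lie alternately inside and outside it. Two arcs on the same side have neither interleaving ends nor the same pair of ends.

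List the vertices and crossings along the curve, starting at the beginning of the guide. Represent them by points $p_1,p_2,\dots$ with increasing $x$-coordinates, using the points of $S$ for the vertices. Choose $s$ larger than the absolute slope of every line through two of these points.

Draw an inside arc from $p_i$ to $p_j$, where $i<j$, as a segment of slope $s+j-i$ followed by a segment of slope $-(s+j-i)$. Apart from its ends, it lies above the polyline $p_1p_2\cdots$. An arc nested within it has smaller absolute slopes and lies below it, except at a common end. Draw the outside arcs symmetrically below the polyline. The drawing is planar, and $e$ has at most one bend per arc and one per crossing, that is, at most $4h_e+5$ bends. ∎

*Proof of Lemma 2.* Root the tree. We construct a straight-line drawing recursively, with the root at the top left corner of its bounding box. Draw horizontally the path that starts at the root and always continues to a child with a largest subtree.

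Let $u$ be a vertex of this path, with children $u_1,\dots,u_r$ in nonincreasing order of subtree size, where $u_1$ is on the path. Place the drawings of the subtrees of $u_r,\dots,u_2$ from left to right below the edge $uu_1$. Their boxes have disjoint $x$-ranges and their tops on a common horizontal line. Join their roots to $u$ by segments.

A vertical line that misses all boxes meets the drawing in at most $\Delta$ points. A vertical line through the box of $u_i$ meets $i-1$ points outside the drawing of that subtree, and the subtree has at most $n/i$ vertices. By concavity, $i-1\le(\Delta-1)\log_\Delta i$ for $1\le i\le\Delta$. The bound for trees follows by induction.

For a caterpillar rooted at an end of a longest path, all of $u_2,\dots,u_r$ are leaves. Every vertical line then meets the drawing in at most $\Delta$ points. ∎
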